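# Symmetry breaking in binary Bose–Einstein condensates at all atom numbers

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which concentric structures can be stable in a strongly separated binary Bose–Einstein condensate (BEC), keeping the kinetic energy exactly. The results hold in one, two and three dimensions, in every convex isotropic trap, and for arbitrary atom numbers and self-repulsions. For impenetrable components, a monotonicity formula shows that a stable concentric state has a single interface, with the strictly less repulsive species inside. Hence, for equal self-repulsions, every ground state breaks the symmetry of the trap once the interspecies repulsion is large enough. To our knowledge, this had been proved only in the nearly ideal and Thomas–Fermi (TF) limits of a harmonic trap. For two- and three-dimensional harmonic traps we also locate the onset of symmetry breaking to within constant factors, uniformly from the ideal gas to the TF limit.

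## 1. Introduction

Two condensates that repel each other strongly can share a trap in different ways. One may surround the other, or they may lie side by side. The first arrangement can lower the bulk energy, while the second can have a cheaper interface. Deciding between them is a basic problem for quantum mixtures [1,2].

Trippenbach, Góral, Rzążewski, Malomed and Band [3] classified the solutions of the coupled Gross–Pitaevskii equations (GPEs) in the TF approximation, and found a symmetric ground state. Their one-dimensional simulations showed that kinetic energy can reverse this conclusion, most readily when the self-repulsions $U_{11}$ and $U_{22}$ are close. Svidzinsky and Chui [4] later described the transition by adding an interface tension to the TF energy.

Proofs have been given in two limits. Royo-Letelier [5] treated a planar harmonic trap with equal populations, small self-repulsions and large interspecies repulsion $U_{12}$. In the TF limit, Aftalion and Royo-Letelier [6] and Goldman and Royo-Letelier [7] derived a weighted isoperimetric problem and deduced symmetry breaking in harmonic traps. Goldman and Merlet [8] included slightly unequal self-repulsions in the plane. They obtained symmetry breaking for a range of populations around equality, and a centred core when the self-repulsions differ enough. These arguments rest on an explicit limiting problem, and none is available at intermediate interaction strength.

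Here we treat all interaction strengths, all population ratios and all convex isotropic traps. Section 3 classifies the stable concentric states of impenetrable components (Theorem 1). Section 4 transfers the result to finite $U_{12}$ (Theorem 2). Section 5 gives the order of the critical repulsion in a harmonic trap (Theorem 3).

The main new tool is the monotonicity formula (11). It may be viewed as a nonlinear counterpart of the level-ordering theorem of Baumgartner, Grosse and Martin [9]. Testing the stability of radial nodal solutions with their derivatives is an established idea [10]. It does not suffice here, because the trap breaks translation invariance and the two chemical potentials differ.

## 2. Mean-field description of the mixture

We work in dimension $D=1,2,3$, put $k=D-1$, and choose units with $\hbar^2/2m=1$. As in [3], the species have the same mass and feel the same trap. We assume

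$$V\in C^2[0,\infty),\qquad V(0)=0,\qquad V'(r)>0,\quad V''(r)\ge0\quad(r>0).$$

The couplings satisfy $U_{11},U_{22}\ge0$ and $U_{12}>0$. A ground state $\psi=(\psi_1,\psi_2)$ minimizes

$$\mathcal E=\int\Big(|\nabla\psi|^2+V|\psi|^2+\tfrac12\mathcal I\Big)d^Dx,\qquad \mathcal I=\sum_{i,j}U_{ij}\psi_i^2\psi_j^2, \tag{1}$$

at fixed $N_j=\int\psi_j^2>0$. Ground states exist and are positive up to constant phases. They solve

$$-\Delta\psi_j+\big(V+U_{jj}\psi_j^2+U_{12}\psi_{3-j}^2\big)\psi_j=\mu_j\psi_j . \tag{2}$$

Testing (2) with $\psi_j$ gives $\mathcal E\le\sum_j\mu_jN_j\le2\mathcal E$. A trial pair without overlap therefore bounds the $\mu_j$ of a ground state independently of $U_{12}$.

### 2.1 Concentric states

A positive, radial, finite-energy solution of (2) will be called *concentric*. In one dimension, radial means even. The dipole perturbation $\varphi_j(r)x_1/r$ conserves both atom numbers to first order. Up to a positive factor, its second-order energy is

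$$Q(\varphi)=\int_0^\infty r^k\,\varphi\cdot L\varphi\,dr, \tag{3}$$

where

$$(L\varphi)_j=-\varphi_j''-\frac kr\varphi_j'+\Big(\frac k{r^2}+V-\mu_j+3U_{jj}\psi_j^2+U_{12}\psi_{3-j}^2\Big)\varphi_j+2U_{12}\psi_1\psi_2\varphi_{3-j}.$$

We call the state *stable* if the quadratic form $Q$ is nonnegative on $C_c^1(0,\infty)$. Every concentric ground state or local minimizer is stable. From (2) and its radial derivative,

$$L\psi'=-V'\psi,\qquad \psi\cdot L\psi=\frac k{r^2}|\psi|^2+2\mathcal I. \tag{4}$$

### 2.2 Polar states

We call a state *polar* if it is symmetric about an axis and, on each sphere, $\psi_1$ strictly decreases and $\psi_2$ strictly increases with the polar angle. In one dimension the sphere consists of the two points $\pm r$.

**Proposition.** *Every ground state is concentric or polar.*

This follows from the reflection method used for competing systems by Tavares and Weth [11]. We include the argument.

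*Proof.* Let $\bar x$ be the mirror image of $x$ in the plane $x\cdot\hat n=0$. For $x\cdot\hat n>0$ put

$$d_1=\psi_1(x)-\psi_1(\bar x),\qquad d_2=\psi_2(\bar x)-\psi_2(x).$$

Exchange the values of each $\psi_j$ at $x$ and $\bar x$ wherever $d_j<0$. Only the $U_{12}$ term of (1) can change. It does not increase, and it decreases unless $d_1d_2\ge0$ everywhere. Hence $d_1d_2\ge0$, and the new pair is also a ground state.

Subtracting the GPEs of the new pair at $x$ and $\bar x$ gives

$$-\Delta|d_j|+c_j|d_j|=m_j|d_{3-j}|,$$

with $c_j$ locally bounded and $m_j>0$. By the strong maximum principle, $d_1$ and $d_2$ are both zero, both positive or both negative throughout the half-space. Their sign is that of $\hat n\cdot X$, where $X=\int x\,\psi_1^2$. Since $\hat n$ is arbitrary, the state is radial if $X=0$ and polar about $X$ otherwise. ∎

## 3. Impenetrable components ($U_{12}=\infty$)

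Without overlap, a concentric mixture is described by the single function $w=\psi_1-\psi_2$. We define a *sharp state* to be a function $w\in C^2[0,\infty)$ that takes both signs, has $w'(0)=0$ and $\int r^kw^2\,dr<\infty$, and solves

$$w''+\frac kr w'=(V-\mu+gw^2)\,w. \tag{5}$$

Here $(\mu,g)=(\mu_1,U_{11})$ where $w>0$, and $(\mu,g)=(\mu_2,U_{22})$ where $w<0$. By uniqueness for (5), $w(0)\neq0$ and all zeros are simple. We call the zeros *walls* and the intervals between them *domains*.

Stability now means that (3) is nonnegative for the scalar operator

$$L=-\partial_r^2-\frac kr\partial_r+\frac k{r^2}+V-\mu+3gw^2 .$$

Section 4 derives these definitions from (2) and (3). The function $w''$ is locally Lipschitz for $r>0$, and (4) holds with $\psi=w$ and $\mathcal I=gw^4$.

**Theorem 1.** *A stable sharp state has exactly one wall, and the self-repulsion of the inner species is strictly smaller than that of the outer species. In particular, if $U_{11}=U_{22}$, every sharp state is unstable.*

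### 3.1 Shape of a shell

**Lemma 1.** *In any domain other than the innermost one, $(\ln|w|)''\le0$ wherever $|w|$ is decreasing.*

*Proof.* Put $u=|w|$ and $P=V-\mu+gu^2$, so that $(r^ku')'=r^kPu$. Suppose that $u'(r_1)=0$ and $P(r_1)\ge0$. Then $P'(r_1)=V'(r_1)>0$, so $P$ and $u'$ become positive and remain so. This contradicts square integrability. Thus every critical point has $u''<0$, and $u$ rises to a single maximum at some $r_1$ and then falls.

Beyond $r_1$ put $p=-u'/u>0$, $\omega=r^ku^2$ and $J=\omega p'$. Differentiating $p'+kp/r-p^2=-P$ twice gives

$$\frac{J'}\omega=\Big(\frac k{r^2}+2gu^2\Big)p-V',$$

$$\Big(\frac{J'}\omega\Big)'=\Big(\frac k{r^2}+2gu^2\Big)p'-\Big(\frac{2k}{r^3}+4gu^2p\Big)p-V''.$$

The last expression is nonpositive wherever $J\le0$.

We have $J(r_1)>0$. If $J$ became negative, there would be a point $r_2$ with $J<0$ and $J'<0$. Both inequalities would persist, so that $p'\le J(r_2)/\omega$ up to the end of the domain. But $\int dr/\omega$ diverges there, either because $u$ has a simple zero or because $\int^\infty\omega\,dr<\infty$. Then $p$ would become negative, a contradiction. ∎

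### 3.2 The dipole solution

Let $w$ be stable, and let $\phi$ solve $L\phi=0$ with $\phi\sim r$ at the origin. Then $\phi>0$ for all $r>0$. Otherwise, cutting $\phi$ off at its first zero would give a function with $Q=0$. That function would minimize $Q$, although its kink prevents it from solving $L\phi=0$.

Define

$$t=\frac{w'}\phi,\qquad F=r^k\phi^2t'=r^k(w''\phi-w'\phi').$$

The function $F$ is continuous across the walls. By (4),

$$F(0)=0,\qquad F'=r^kV'w\phi. \tag{6}$$

**Lemma 2.** *Each wall $R$ lies in an interval $(r_-,r_+)$ that contains no other wall and on which $F$ has the sign that $w$ has just inside $R$. For the first wall $r_-=0$. Every other finite endpoint is a zero of $F$, located outside the innermost domain, at which $|w|$ is decreasing.*

*Proof.* By (6), $F$ has the sign of $w(0)$ up to and including the first wall. We proceed by induction. Changing the sign of $w$ if necessary, suppose that $w>0$ just inside $R$ and $F(R)>0$. In the next domain $F$ is strictly decreasing. That domain contains points with $w'>0$, because $w$ either returns to zero or is square integrable.

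If $F$ vanishes at a point $r_+$ of this domain, then $t$ attains its maximum over the domain there, so $w'(r_+)>0$. Moreover, $F<0$ from $r_+$ up to and including the next wall, if there is one. The point $r_+$ serves as $r_-$ for that wall.

If $F$ does not vanish in the domain, there is no further wall, and we take $r_+=\infty$. Indeed, at a further wall we would have $t>0$ and $F\ge0$. By (6), $t$ would then stay positive and $w$ would increase forever. ∎

### 3.3 A monotonicity formula

Fix a wall $R$. Choose the sign of $w$ so that $w>0$ just inside it, and normalize $\phi$ by $\phi(R)=|w'(R)|$. On $(r_-,r_+)$ the function $t$ increases, and it passes through $-1$ at $R$. Therefore

$$-w\,(w'+\phi)=-w\phi\,(t+1)\ge0 \tag{7}$$

on both sides of the wall. Put

$$e=\frac{2F}{r^kV'}>0,\qquad q=\frac{V''}{V'}\ge0,$$

and define

$$Z=r^k\Big[w\phi'-w'\phi-gw^2e-\frac g2e^2-\frac k{2r^2}e\Big]. \tag{8}$$

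Equations (5), (6) and $L\phi=0$ give

$$\big[r^k(w\phi'-w'\phi)\big]'=r^k\Big(2gw^2+\frac k{r^2}\Big)w\phi,\qquad (r^ke)'=r^k(2w\phi-qe). \tag{9}$$

The second identity implies

$$\begin{aligned}
(r^kw^2e)'&=r^k\big(2ww'e+2w^3\phi-qw^2e\big),\\
\tfrac12(r^ke^2)'&=r^k\Big(2w\phi e-qe^2-\frac k{2r}e^2\Big),\\
\tfrac12(r^{k-2}e)'&=r^k\Big(\frac{w\phi}{r^2}-\frac{qe}{2r^2}-\frac e{r^3}\Big).
\end{aligned} \tag{10}$$

The terms $w^3\phi$ and $w\phi/r^2$ cancel in $Z'$. For $r\ne R$ we obtain

$$\boxed{\ \frac{Z'}{r^k}=-2g\,e\,w(w'+\phi)+gq\,e\,(w^2+e)+\frac{gk}{2r}e^2+\frac k{2r^2}\Big(q+\frac2r\Big)e\ \ge0\ } \tag{11}$$

Each term is nonnegative, the first by (7). The chemical potentials have dropped out, so their difference plays no role.

Next we show that

$$Z(r_-)\ge0\ge Z(r_+). \tag{12}$$

There are three kinds of endpoint.

*A positive, finite endpoint.* Here $e=0$ and $\phi'=\phi w''/w'$, so

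$$Z=r^k\,\frac\phi{w'}\,(ww''-w'^2).$$

The bracket is nonpositive by Lemma 1. By Lemma 2, $w'(r_-)<0$ and $w'(r_+)>0$, which gives the required signs.

*The origin.* Since $r^kV'$ is nondecreasing, $e\le2\int_0^rw\phi\,dr=O(r^2)$. Hence $Z(0)=0$ for $D=2,3$, while $Z(0)=w(0)\phi'(0)>0$ for $D=1$.

*Infinity.* The limit of $Z$ exists, possibly infinite, by (11). If it were positive, (8) would give $(\phi/w)'\ge c/(r^kw^2)$ for large $r$, with $c>0$. The right side is not integrable, so $\phi/w$ would become positive. But $w<0<\phi$ there.

This proves (12). At the wall, only the coefficient $g$ in (8) jumps. Writing $g_{\rm in}$ and $g_{\rm out}$ for its two values, we find

$$\frac{g_{\rm out}-g_{\rm in}}2\,R^ke(R)^2=Z(r_-)-Z(r_+)+\int_{r_-}^{r_+}Z'\,dr\ \ge0, \tag{13}$$

where the integral omits the jump.

At the first wall the inequality is strict. For $D=1$ this is because $Z(0)>0$, and for $D=2,3$ because the last term of (11) is positive. Thus the central species is strictly less repulsive than the other. At a second wall the species would exchange roles, contradicting (13). Theorem 1 is proved. ∎

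## 4. The role of finite interspecies repulsion

**Theorem 2.** *Fix the trap and the dimension.*

*(a) Consider a sequence of stable concentric states with bounded chemical potentials and $U_{12}\to\infty$. Suppose that the $U_{jj}$ converge to finite limits and the $N_j$ to positive finite limits. Then the limiting self-repulsions are unequal. A subsequence converges in $L^2$ to a core of the less repulsive species, surrounded by a single shell of the other.*

*(b) For all $N_1,N_2>0$ and $U\ge0$ there are $U_*<\infty$ and $\delta>0$ such that every ground state is polar whenever*

$$U_{12}>U_*,\qquad |U_{11}-U|<\delta,\qquad |U_{22}-U|<\delta .$$

Part (b) follows from (a), the bound on $\mu_j$ and the Proposition. For (a), it suffices to show that the limit is a stable sharp state. Limits of strong competition have been studied extensively [5,12,13]. In the radial case there is a short direct proof.

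### 4.1 The limiting state

We pass to subsequences freely. For $D=1$ we work with even functions on the whole line. For $D=2,3$, "locally" refers to $r>0$.

The energies are bounded, and $-\Delta\psi_j\le\mu_j\psi_j$ bounds $\psi_j$ uniformly. Hence $\psi_j\to v_j$ in $L^2$ and locally uniformly. The limits carry the limiting atom numbers, and $v_1v_2=0$. Put $w=v_1-v_2$.

Testing (2) with a smooth cutoff $\chi\ge0$ gives

$$U_{12}\int\chi\,\psi_j\psi_{3-j}^2\le C\int_{{\rm supp}\,\chi}\psi_j. \tag{14}$$

This has three consequences.

1. The $\psi_j''$ are locally bounded in $L^1$. Thus the $\psi_j'$ are locally bounded and converge locally in $L^2$.
2. Since $\min(\psi_1,\psi_2)\to0$ locally uniformly, $U_{12}\psi_1^2\psi_2^2\to0$ locally in $L^1$. Hence $w$ solves (5) wherever $w\neq0$.
3. On an open interval where $v_j=0$, we have $(r^k\psi_j')'\to0$ locally in $L^1$. Hence $\psi_j'\to0$ locally uniformly there.

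To match the solutions at the zeros of $w$, consider

$$H=|\psi'|^2+\sum_j(\mu_j-V)\psi_j^2-\tfrac12\mathcal I,\qquad H'=-\frac{2k}r|\psi'|^2-V'|\psi|^2 .$$

By 1 and 2, $H$ converges locally uniformly to a continuous function $H_\infty$. It equals $w'^2+(\mu-V)w^2-gw^4/2$ where $w\ne0$, and it vanishes on any interval where $w=0$.

Let $R$ be a zero of $w$ that ends an interval on which $w\neq0$. The one-sided derivative at $R$ is nonzero by uniqueness for (5), so $H_\infty(R)>0$. Near $R$, therefore, $w$ can neither vanish on an interval nor have a nonzero extremum. So $R$ is an isolated zero, and $|w'|$ is continuous there.

Moreover, $w$ changes sign at $R$. Suppose instead that $v_2=0$ on both sides. By 3 and $\mathcal I\ge0$, we eventually have $\psi_1'^2\ge H_\infty(R)/2$ in a fixed neighbourhood of $R$. Then $v_1$ is monotone there, which is incompatible with $v_1>0$ on both sides of a zero. The case $v_1=0$ is identical.

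Thus $w$ continues through each such zero as a solution of (5). Zeros of a bounded nontrivial solution cannot accumulate at a regular point of the equation, so (5) holds for all $r>0$. For $D=1$ it holds across the origin, and evenness gives $w'(0)=0$. For $D=2,3$, boundedness of $w$ makes the origin a removable singularity. Hence $w$ is a sharp state.

### 4.2 Stability of the limit

The operator $L$ contains the diverging coefficient $U_{12}$, so we choose perturbations in which it is harmless. For $a,b\in C_c^1(0,\infty)$ and vector functions $A,B$, integration by parts gives

$$Q(aA+bB)=\int r^k\Big[|a'A+b'B|^2+2a'b\,(A\cdot B'-A'\cdot B)+(a^2A+2abB)\cdot LA+b^2B\cdot LB\Big]dr. \tag{15}$$

With $A=\psi'$, $B=\psi$ and (4), this becomes

$$\begin{aligned}Q(a\psi'+b\psi)=\int r^k\Big[&|a'\psi'+b'\psi|^2+2a'b\,(|\psi'|^2-\psi\cdot\psi'')\\&-V'\big(a^2\psi\cdot\psi'+2ab|\psi|^2\big)+b^2\Big(\frac k{r^2}|\psi|^2+2\mathcal I\Big)\Big]dr.\end{aligned} \tag{16}$$

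The same formula holds for the sharp state $w$. By (2),

$$\psi\cdot\psi''=-\frac kr\psi\cdot\psi'+\sum_j(V-\mu_j)\psi_j^2+\mathcal I.$$

Consequences 1 and 2 now show that every term of (16) converges to its counterpart for $w$. Hence $Q(aw'+bw)\ge0$.

Finally, $w$ and $w'$ never vanish together. Any $h\in C_c^1(0,\infty)$ therefore equals $aw'+bw$, with

$$a=\frac{hw'}{w^2+w'^2},\qquad b=\frac{hw}{w^2+w'^2}.$$

Thus $w$ is stable, and Theorem 1 completes the proof. ∎

## 5. Onset of symmetry breaking in a harmonic trap

We now take $V=r^2$ and $U_{11}\le U_{22}$. Put

$$N=N_1+N_2,\qquad G=1+NU_{11},\qquad \gamma=N(U_{12}-U_{11}).$$

The nearly ideal gas corresponds to $G\approx1$, and the TF limit to $G\to\infty$.

**Theorem 3.** *Let $N_1,N_2\ge\nu N$ with $\nu>0$. There are constants $c,C>0$, depending only on $\nu$, with the following properties.*

*(a) For $D=1,2,3$, every ground state is polar if*

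$$\gamma\ge C\,G^{\frac{D-2}{D+2}}\qquad\text{and}\qquad N(U_{22}-U_{11})\le c\,G^{\frac D{D+2}}\min\{1,\sqrt{\gamma/G}\,\}. \tag{17}$$

*(b) For $D=2,3$ and $U_{11}=U_{22}$, every ground state is concentric if $\gamma\le c\,G^{\frac{D-2}{D+2}}$.*

By rescaling $\psi$ and the couplings we may set $N=1$. Below, $c$ and $C$ may change from line to line.

### 5.1 Broken symmetry

Suppose (a) fails. Then there is a sequence of concentric ground states satisfying (17) with $C\to\infty$ and $c\to0$. Theorem 2(a) excludes any subsequence with bounded $G$, so $U_{11}\to\infty$. We treat this remaining case with the decomposition of Lassoued and Mironescu [14], as in [6–8], and with estimates familiar from phase-field theory [15].

Measure lengths in units of $U_{11}^{1/(D+2)}$, and put

$$\varepsilon=U_{11}^{-2/(D+2)},\qquad \kappa=\frac{U_{12}}{U_{11}}-1,\qquad \tau=\frac{U_{22}}{U_{11}}-1,\qquad \bar\kappa=\min(1,\kappa),\qquad \sigma=\varepsilon\sqrt{\bar\kappa}.$$

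The rescaled energy is

$$\mathcal E=\int\Big(\varepsilon^2|\nabla\psi|^2+r^2|\psi|^2+\tfrac12|\psi|^4+\kappa\psi_1^2\psi_2^2+\tfrac\tau2\psi_2^4\Big).$$

Our assumptions give $\varepsilon^2=o(\sigma)$, $\sigma=o(\bar\kappa)$ and $\tau=o(\sigma)$.

Let $\eta>0$ be the normalized one-component ground state, with energy $\mathcal E_\eta$, chemical potential $\mu_0$ and density $n=\eta^2$. We use the following standard facts [16,17]:

- $\eta\le Ce^{-r}$.
- $\mathcal E_\eta$ exceeds the TF energy by $O(\varepsilon^2|\ln\varepsilon|)$.
- $\mu_0\to R_0^2$ and $n\to R_0^2-r^2$ locally uniformly for $r<R_0$, where $R_0$ is the TF radius.

The last convergence also holds in $C^2$ on compact subintervals of $(0,R_0)$. Indeed, with $u_0=(\mu_0-r^2)^{1/2}$, the function $u_0+\varepsilon^2\Delta u_0/(2u_0^2)$ solves the equation for $\eta$ up to $O(\varepsilon^4)$. By the maximum principle it differs from $\eta$ locally by $O(\varepsilon^4)$, and so their Laplacians differ by $O(\varepsilon^2)$.

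Writing $\psi=\eta f$ gives $\mathcal E=\mathcal E_\eta+\mathcal F$, where

$$\mathcal F=\int\big(\varepsilon^2n|\nabla f|^2+n^2W\big),\qquad W=\tfrac12(|f|^2-1)^2+\kappa f_1^2f_2^2+\tfrac\tau2f_2^4 .$$

With $\lambda_j=\mu_j-\mu_0$, the GPEs become

$$-\varepsilon^2\nabla\cdot(n\nabla f_j)+\tfrac12n^2\partial_jW=\lambda_jnf_j. \tag{18}$$

**Energy bound.** For $\kappa\le1$, take a trial unit vector $f$ that turns from $(1,0)$ to $(0,1)$ across a slab of width $\varepsilon/\sqrt\kappa$. For $\kappa>1$, take disjoint components that fall linearly to zero within a distance $\varepsilon$ of a plane, and renormalize by a factor $1+O(\varepsilon)$. In both cases the position is adjusted to give the correct populations. These trial states show that $\mathcal F\le C\sigma$.

**Existence of an interface.** Fix a compact interval $I\subset(0,R_0)$ outside which the TF mass is less than $\nu/2$. Let $d$ be the distance from $f$ to the set $\{(1,0),(0,1)\}$. Since $f_j>0$, we have $W\ge c\bar\kappa d^2$, and thus

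$$\varepsilon^2|f'|^2+W\ge c\sigma|(d^2)'|. \tag{19}$$

So $d^2$ tends to zero in $L^1(I)$ and has uniformly bounded variation.

Fix a small $d_0>0$. The excursions of $d$ from $d_0/2$ to $d_0$ are bounded in number and shrink in length. Along a subsequence, $d<d_0$ therefore holds eventually on each compact subinterval of $I$ that avoids a certain finite set. Both species keep positive mass in $I$. We can thus fix intervals $I_1$ and $I_2$ on which $f$ stays within $d_0$ of $(1,0)$ and $(0,1)$, respectively. By (19), the region between them contributes at least $c\sigma$ to $\mathcal F$.

**Chemical potentials.** The virial theorem reads

$$(D+2)\sum_j\mu_jN_j=(D+4)\mathcal E-4K,$$

where $K$ is the kinetic energy. The same identity holds for $\eta$. In each case $K$ is at most the excess over the TF energy. Subtraction gives

$$\sum_j\lambda_jN_j=O(\sigma+\varepsilon^2|\ln\varepsilon|)=o(\sqrt\sigma).$$

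Choose smooth $\chi_j\ge0$ supported in $I_j$, with $\int\chi_j\,dr=1$. Define a compactly supported $y$ by $(r^kny)'=\chi_1-\chi_2$. Multiplying (18) by $yf_j'$, summing and integrating by parts gives

$$\int(\chi_1-\chi_2)\big[\lambda_1|f|^2+(\lambda_2-\lambda_1)f_2^2\big]dr=O(\sigma).$$

Here $\int(\chi_1-\chi_2)|f|^2dr=O(\sqrt\sigma)$ and $\int(\chi_1-\chi_2)f_2^2\,dr\to-1$. Therefore $|\lambda_1-\lambda_2|\le C\sigma+C\sqrt\sigma|\lambda_1|$. Together with the virial estimate, this yields

$$\lambda_1-\lambda_2=O(\sigma),\qquad \lambda_j=o(\sqrt\sigma). \tag{20}$$

**Energy in the pure regions.** On $I_1$ write $f=\varrho(\cos\theta,\sin\theta)$. The angular part of (18) is

$$\varepsilon^2\nabla\cdot(n\varrho^2\nabla\theta)=\big[n^2\varrho^4(\kappa\cos2\theta+\tau\sin^2\theta)+(\lambda_1-\lambda_2)n\varrho^2\big]\sin\theta\cos\theta .$$

Test it with $\zeta^2\theta$, where $\zeta$ is a cutoff in $I_1$. Since $d_0$ is small, (20) gives

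$$\int\zeta^2(\varepsilon^2\theta'^2+\kappa\theta^2)\,dr\le C(\varepsilon^2+\sigma)\int_{I_1}\theta^2dr=o(\sigma).$$

The amplitude part of (18) is

$$-\varepsilon^2\nabla\cdot(n\nabla\varrho)+n^2\varrho(\varrho^2-1)=O\big(\varepsilon^2\theta'^2+\kappa\theta^2+\tau+|\lambda_1|+|\lambda_2|\big).$$

Testing it with $\zeta^2(\varrho-1)$ gives

$$\int\zeta^2\big(\varepsilon^2\varrho'^2+(\varrho-1)^2\big)dr\le o(\sigma)+C(\varepsilon^2+\tau+\lambda_1^2+\lambda_2^2)=o(\sigma).$$

The same argument works on $I_2$, with $\pi/2-\theta$ in place of $\theta$. Compact subsets of the interiors of $I_1$ and $I_2$ therefore contribute only $o(\sigma)$ to $\mathcal F$.

**An unstable perturbation.** Differentiating (18) gives, for the rescaled operator $L$,

$$\eta^{-1}L(\eta f')=\varepsilon^2(\ln n)''f'-\tfrac12n'\,\nabla_fW .$$

Formula (15) with $b=0$, followed by one integration by parts, yields

$$Q(a\eta f')=\int\Big[\varepsilon^2r^kn\big(a'^2+a^2(\ln n)''\big)|f'|^2+\tfrac12(r^ka^2nn')'\,W\Big]dr .$$

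Take $a=\chi/\sqrt n$, where $\chi$ has compact support, equals 1 between $I_1$ and $I_2$, and varies only in their interiors. Where $\chi=1$, the coefficients of $\varepsilon^2|f'|^2$ and $W$ are

$$r^k\Big(\frac{n''}n-\frac{3n'^2}{4n^2}\Big)\qquad\text{and}\qquad\tfrac12(r^kn')' .$$

Both are uniformly negative, because $n\to R_0^2-r^2$ in $C^2$. Elsewhere the coefficients are bounded. Hence $Q\le-c\sigma+o(\sigma)<0$, which contradicts minimality and proves (a). ∎

### 5.2 Unbroken symmetry

We return to the original units, with $N=1$ and $U_{11}=U_{22}$. The case $\gamma\le0$ is covered by replacing $\gamma$ with zero below.

Let $\bar\rho_j$ be the spherical average of $\rho_j=\psi_j^2$, and replace $\psi_j$ by $\sqrt{\bar\rho_j}$. The atom numbers and the trap energy are unchanged. The radial kinetic energy does not increase, by the Cauchy–Schwarz inequality, and the angular kinetic energy $K_\perp$ disappears.

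The smallest eigenvalue of $(U_{ij})$ is $-\gamma$, so the interaction energy rises by at most $\frac\gamma2\sum_j\int(\rho_j-\bar\rho_j)^2$. Minimality and the Poincaré inequality on spheres give

$$K_\perp\le\frac\gamma2\sum_j\int(\rho_j-\bar\rho_j)^2\le\frac{2\gamma}k\,\max_j\sup(r^2\rho_j)\,K_\perp. \tag{21}$$

A non-overlapping trial state of size $G^{1/(D+2)}$ shows that $M=\max_j\mu_j\le CG^{2/(D+2)}$. The maximum principle gives $U_{11}\rho_j\le M$, while $-\Delta\psi_j\le M\psi_j$ gives $\rho_j\le CM^{D/2}$. Using the first bound for $U_{11}\ge1$ and the second otherwise, we get $\rho_j\le CG^{-D/(D+2)}$.

At a maximum of $r\psi_j$, equation (2) implies

$$0\ge\Delta(r\psi_j)\ge r\psi_j\Big(r^2-M+\frac{k-2}{r^2}\Big),$$

so $r^2\le M+1$ there. Thus $\sup(r^2\rho_j)\le CG^{(2-D)/(D+2)}$. Under the hypothesis of (b), with $c$ small, (21) forces $K_\perp=0$. ∎

## 6. Summary and Conclusion

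Table 1 collects the results. All of them include the full kinetic energy.

| Trap | Self-repulsions | Interspecies repulsion | Ground state |
|---|---|---|---|
| convex, $D\le3$ | equal or sufficiently close | large | polar, for all $N_1,N_2$ |
| convex, $D\le3$ | $U_{11}<U_{22}$ | large | polar, or close to a core of species 1 in a single shell |
| harmonic, $D\le3$ | equal | $\gamma\ge CG^{(D-2)/(D+2)}$ | polar |
| harmonic, $D=2,3$ | equal | $\gamma\le cG^{(D-2)/(D+2)}$ | concentric |

*Table 1. Structure of the ground state. The constants $c$ and $C$ depend only on a lower bound for the minority fraction.*

The symmetry breaking found numerically in [3] thus occurs at every atom number and self-repulsion, in every convex isotropic trap, provided the self-repulsions are close and the separation is strong enough. Concentric states are then not even metastable: at any bounded energy they are saddle points once $U_{12}$ is large.

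For equal self-repulsions $U$ in a two- or three-dimensional harmonic trap, the change of symmetry takes place at

$$U_{12}-U\asymp\frac{(1+NU)^{(D-2)/(D+2)}}N .$$

We have not computed the constants $U_*$, $\delta$ and $C$, which come from compactness arguments. Nor have we shown that the symmetry changes only once between the two bounds of Theorem 3, or that the polar ground state is unique up to rotations.
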